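\documentclass[11pt]{amsart}

\usepackage{amssymb}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Quadrature optimality of equally spaced nodes]{Optimality of equally spaced nodes for quadrature on periodic classes of fractional smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Kolmogorov--Nikol'skii problem of the best quadrature formula for the periodic Sobolev classes $W^r_p$, $1\le p\le\infty$, of every real order $r\ge 2$: no formula with $n$ nodes and real weights has a smaller worst-case error than
\begin{equation*}
\frac1n\sum_{k=1}^n f(2\pi k/n).
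\end{equation*}
For integer $r$ this is a theorem of Motornyi, Ligun and Zhensykbaev. The result holds for the conjugate classes and all other Weyl--Nagy classes as well. For the classes defined by the Riesz derivative it holds for every $r>1$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $\T:=\R/2\pi\Z$, which we identify with the boundary of the unit disk $\D$. Norms, convolutions and Fourier coefficients refer to the normalized Lebesgue measure $m$ on $\T$. For $r>1$, $\beta\in\R$ and $1\le p\le\infty$, we consider the kernel
\begin{equation*}
K(x)=K_{r,\beta}(x):=2\sum_{k=1}^\infty k^{-r}\cos(kx-\beta\pi/2)
\end{equation*}
and the {\em Weyl--Nagy class} of real functions
\begin{equation*}
W^r_{\beta,p}:=\Big\{a+K*g \,:\, a\in\R,\ \int g\,dm=0,\ \|g\|_p\le 1\Big\}.
\end{equation*}
When $\beta=r$, the function $g$ is the Weyl derivative of order $r$, and the class is the periodic Sobolev class $W^r_p$. The choice $\beta=r+1$ gives the conjugate class, and $\beta=0$ gives the class defined by the Riesz derivative $(-d^2/dx^2)^{r/2}$. The {\em Kolmogorov--Nikol'skii problem} for a class $W$ is to determine
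\begin{equation}\label{En}
\mathcal E_n(W):=\inf_{x_k\in\T,\ \lambda_k\in\R}\ \sup_{f\in W}\Big|\int f\,dm-\sum_{k=1}^n\lambda_kf(x_k)\Big|
\end{equation}
together with nodes and weights that attain it (see the surveys \cite{Bo}, \cite{Z}).

For $W^r_p$ with $r$ an integer, the problem was solved in the 1970s by Motornyi \cite{M}, Ligun \cite{L} and Zhensykbaev (see \cite{Z}). The answer is the {\em rectangle formula} $x_k=2\pi k/n$, $\lambda_k=1/n$. This was extended to convolution classes with variation diminishing kernels (e.g., \cite{Ba}, \cite{N}), while Oskolkov \cite{O} showed that translation invariance of a class does not suffice. The optimality proofs count zeros of general combinations of translates of the kernel, and no such count is available for fractional $r$. Our main result removes the restriction to integers.

\begin{theorem}\label{main}
Suppose that
\begin{equation}\label{range}
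r\ge2\ \text{ and }\ \beta\in\R,\qquad\text{or}\qquad r>1\ \text{ and }\ \beta=0 .
\end{equation}
Then, for all $n\ge1$ and $1\le p\le\infty$, the rectangle formula attains the infimum \eqref{En} for $W^r_{\beta,p}$, and
$$\mathcal E_n(W^r_{\beta,p})=n^{-r}\min_{t\in\R}\|K_{r,\beta}-t\|_q,\qquad 1/p+1/q=1.$$
\end{theorem}

The kernel $K_{r,0}$ is even and decreases on $[0,\pi]$ (see Lemma~\ref{osc}), and $W^r_{\beta,2}$ does not depend on $\beta$. We therefore have the following explicit values, in which $\zeta$ is the Riemann zeta function.

\begin{corollary}
For every real $r>1$ and every $\beta$,
\begin{gather*}
\mathcal E_n(W^r_{0,1})=\frac{2(1-2^{-r})\zeta(r)}{n^r},\qquad
\mathcal E_n(W^r_{\beta,2})=\frac{\sqrt{2\zeta(2r)}}{n^r},\\
\mathcal E_n(W^r_{0,\infty})=\frac{4}{\pi n^r}\sum_{j=0}^\infty\frac{(-1)^j}{(2j+1)^{r+1}}.
\end{gather*}
\end{corollary}

The case $p=2$ is much easier than the others, because the squared error is then an average of squared errors for Poisson kernels. For $p\ne2$ we know of no earlier solution of the problem for non-integer $r$ or for the conjugate classes.

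Theorem~\ref{main} is a statement about discrete potentials. The supremum in \eqref{En} is infinite unless $\sum\lambda_k=1$, and in that case duality shows that it equals $\min_t\|U-t\|_q$, where
\begin{equation}\label{Udef}
U(y):=\sum_{k=1}^n\lambda_kK(x_k-y)\qquad(y\in\T).
\end{equation}
The potential of the rectangle formula is $n^{-r}K(-ny)$, which has the same distribution as $n^{-r}K$. Hence Theorem~\ref{main} follows from the next result by taking $\varphi(u)=|u-t|^q$, and letting $q\to\infty$ if $p=1$.

\begin{theorem}\label{convexorder}
Assume \eqref{range}. If $x_1,\ldots,x_n\in\T$ and $\lambda_1,\ldots,\lambda_n$ are real numbers with sum $1$, then
\begin{equation}\label{co}
\int\varphi(U)\,dm\ge\int\varphi(n^{-r}K)\,dm
\end{equation}
for every convex $\varphi:\R\to\R$.
\end{theorem}

We do not treat $r\le1$. For $1<r<2$, $p\neq2$ and $\beta\notin2\Z$ we have not settled the problem with free weights. In this range, however, the Weyl kernel $K_{r,r}$ is concave on $[0,2\pi]$ (see the proof of Lemma~\ref{osc}). The following theorem, applied to $-K_{r,r}$, then shows that the rectangle formula is best on $W^r_p$ among formulas with equal weights.

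\begin{theorem}\label{equal}
Let $V$ be continuous on $\T$ and convex on $[0,2\pi]$, and let $\varphi:\R\to\R$ be convex. Then equally spaced points $x_1,\ldots,x_n$ minimize
$$\int\varphi\Big(\frac1n\sum_{k=1}^nV(x_k-y)\Big)\,dm(y).$$
\end{theorem}

Our starting point for Theorem~\ref{equal} is the proof by Hardin, Kendall and Saff \cite{HKS} that equally spaced points maximize the minimum of such a potential (see \cite{FNR} for kernels that are not even). They write the deviation of a configuration from equal spacing as the discrete Laplacian of a nonnegative vector. This vector does not depend on the kernel, and convexity of the kernel then gives the comparison its sign. Theorem~\ref{equal} is proved in Section~\ref{S3} by using their device as it stands.

For Theorem~\ref{convexorder} we work in the disk. The nonnegative vector has an analogue in the nonnegative function $D$ in \eqref{Ddef}, and the deviation from equal spacing is the integral of $D$ against a Laplacian; see \eqref{defect}. That Laplacian changes sign, and Lemma~\ref{sweep} supplies the substitute for convexity. The function $D$ is built from a Blaschke product. Such products were applied to other problems of equal spacing in \cite{ABE} and \cite{Be}. From the integer theory we borrow test functions with equal extrema at the nodes \cite{M} and the passage through one-sided $L^1$ norms \cite{Ba}.

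\section{Proof of Theorem~\ref{convexorder}}

By an {\em $\ell$-arc set} we mean a union $F=\bigcup_{j=1}^\ell[a_j,b_j]\ne\T$ of $\ell\ge1$ disjoint nondegenerate closed arcs, listed in cyclic order. We shall find such a set whose potential $K*1_F$ is maximal at all the nodes, and then bound this maximum from below. Part (a) of the first lemma is classical (cf.\ \cite{Dz}).

\begin{lemma}\label{osc}
Let $r>1$ and $\beta\in\R$.
\begin{itemize}
\item[(a)] $\T$ splits into two arcs on which $K$ is strictly monotone.
\item[(b)] If $F$ is an $\ell$-arc set, then $\T$ splits into at most $2\ell$ arcs on which $(K*1_F)'$ is strictly monotone.
\end{itemize}
\end{lemma}

\begin{proof}
Write $r=N+s$ with $N\ge1$ an integer and $0<s\le1$, and let $\kappa:=K^{(N)}=K_{s,\beta-N}\in L^1$. If $s<1$, Hurwitz's formula shows that $K_{s,s}(x)$ is a positive multiple of the Hurwitz function $\zeta(1-s,x/2\pi)$ on $(0,2\pi)$. Its first derivative is therefore negative there, and its second derivative is positive. Moreover, $\kappa$ is a real linear combination of $K_{s,s}(x)$ and $K_{s,s}(2\pi-x)$. If $s=1$, then $\kappa$ is a combination of $\log(2\sin(x/2))$ and $\pi-x$. In either case, at least one of $\kappa$, $\kappa'$ is strictly monotone on $(0,2\pi)$.

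Say that a function has {\em type $\ell$} if, apart from finitely many points, it is positive on a union of at most $\ell$ arcs and negative elsewhere. A function that is alternately strictly increasing and strictly decreasing on $2\ell$ consecutive open arcs filling $\T$ has type $\ell$, whatever its behavior at their endpoints. Indeed, on an arc of increase together with the next arc of decrease, the set where it is positive is an arc. Consequently, a periodic primitive of a function of type $\ell$ is strictly monotone on each of at most $2\ell$ arcs and again has type $\ell$. Since $\kappa$ has type $1$, integrating $N$ times gives (a).

For (b) it is likewise enough to show that
$$2\pi(K*1_F)^{(N+1)}(x)=\sum_{j=1}^\ell\big(\kappa(x-a_j)-\kappa(x-b_j)\big)$$
has type $\ell$. Suppose $\kappa$ is strictly monotone, say increasing. For $x\notin F$ each term of the sum is positive. For $x$ interior to $F$ we regroup the sum into the terms $\kappa(x-a_{j+1})-\kappa(x-b_j)$, each of which is negative. If instead $\kappa'$ is strictly monotone, the same argument applies to the derivative of the sum, so that the sum is alternately increasing and decreasing on $2\ell$ arcs.
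\end{proof}

\begin{lemma}\label{borsuk}
Let $r>1$, $\beta\in\R$ and $0<\theta<1$, and let $x_1,\ldots,x_n\in\T$ be distinct. Then there is an $\ell$-arc set $F$, with $\ell\le n$ and $m(F)=\theta$, such that $K*1_F$ attains its maximum at every $x_k$.
\end{lemma}

\begin{proof}
We use the parametrization of Hobby and Rice \cite{HR}. For $u$ in the unit sphere of $\R^{2n+1}$, cut $[0,2\pi]$ into consecutive closed intervals of lengths $2\pi u_j^2$, and let $F_u\subset\T$ be the union of those with $u_j>0$. This set is $\emptyset$, $\T$, or an $\ell$-arc set with $\ell\le n$. The map $u\mapsto f_u:=K*1_{F_u}$ is continuous into $C^1(\T)$, and it is odd because $K*1=0$. Let $Z$ be the set of solutions of the $2n-1$ odd equations
$$f_u(x_k)-f_u(x_1)=0\quad(2\le k\le n),\qquad f_u'(x_k)=0\quad(1\le k\le n).$$

Let $u\in Z$ with $0<m(F_u)<1$. By Rolle's theorem, $f_u'$ vanishes between any two consecutive nodes, so it has at least $2n$ zeros. By Lemma~\ref{osc}(b), it has exactly $2n$ and changes sign at each. Thus the nodes are either all points of global maximum of the nonconstant function $f_u$, or all points of global minimum. This divides $\{u\in Z:0<m(F_u)<1\}$ into two disjoint relatively closed sets, $Z_+$ (maxima) and $Z_-=-Z_+$.

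Suppose that $m(F_u)\ne\theta$ for all $u\in Z_+$, and hence $m(F_u)\neq1-\theta$ on $Z_-$. Define
$$\epsilon(u):=\sgn(m(F_u)-\theta)\ \text{ on } Z_+,\qquad \epsilon(u):=\sgn(m(F_u)-1+\theta)\ \text{ on }Z_-,$$
and put $\epsilon(u):=1$ if $F_u=\T$ and $\epsilon(u):=-1$ if $F_u=\emptyset$. Then $\epsilon$ is odd and locally constant on $Z$. Extend it continuously to the sphere and take the odd part. Together with the $2n-1$ functions above, this gives an odd continuous map from the sphere into $\R^{2n}\setminus\{0\}$, contrary to the Borsuk--Ulam theorem.
\end{proof}

We now pass to the disk. Let $c(w):=\log(1/|w|)$, and let $dA$ denote area. For power series $f=\sum_{k\ge1}f_kw^k$ and $g=\sum_{k\ge1}g_kw^k$ with bounded coefficients, polar coordinates give
\begin{equation}\label{area}
\langle f,g\rangle:=\sum_{k=1}^\infty k^{-r}f_k\overline{g_k}
=C_r\int_\D f'\,\overline{g'}\,c^{r+1}\,dA,\qquad C_r:=\frac{2^{r+1}}{\pi\Gamma(r+2)},
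\end{equation}
and the integral converges absolutely. For $|\xi|\le1$ we set $H_\xi(w):=w/(1-\xi w)$.

\begin{lemma}\label{sweep}
Let $r\ge2$, and let $E$ be continuous and subharmonic in $\D\setminus\{0\}$ with $0\le E\le c$. Then
$$J(\xi):=\int_\D H_\xi'\,\overline{H_1'}\,c^rE\,dA$$
satisfies $\re J(\xi)\ge0$ and $\re\big((1-\xi)J(\xi)\big)\ge0$ for $|\xi|\le1$.
\end{lemma}

\begin{proof}
By \eqref{area} and the Cauchy--Schwarz inequality, $J$ is analytic in $\D$ and continuous on $\overline\D$. So it suffices to treat $|\xi|=1$, $\xi\ne1$. After replacing $E(w)$ by $E(\overline w)$ if necessary, we have $\xi=e^{-2i\tau}$ with $0<\tau\le\pi/2$. Write $w=e^{-c+i(\alpha+\tau)}$ with $|\alpha|\le\pi$, and put
$$S:=\sinh c,\qquad v:=\cos\alpha-e^{-c}\cos\tau,\qquad\psi:=\arg(Se^{i\tau}-v)\in(0,\pi).$$
Then $(1-\xi w)(1-\overline w)=2e^{-c}(S-ve^{-i\tau})$ and $dA=e^{-2c}\,d\alpha\,dc$. Since $1-\xi=2ie^{-i\tau}\sin\tau$, the two quantities in the lemma are positive multiples of $\iint c^rER_j\,d\alpha\,dc$, $j=1,2$, where
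\begin{equation}\label{R12}
\begin{split}
R_1&:=\re\frac1{(S-ve^{-i\tau})^2}=\frac{\cos(2\psi-2\tau)\sin^2\psi}{S^2\sin^2\tau},\\
R_2&:=\frac{S^2-v^2}{|S-ve^{-i\tau}|^4}=\frac{\sin(2\psi-\tau)\sin^2\psi}{S^2\sin^3\tau}.
\end{split}
\end{equation}
We show that the negative parts $R_j^-$ are outweighed by the contribution of the annulus $2\le c\le5$.

\smallskip
{\em Step 1.} We claim that $R_1,R_2\ge0$ for $c\ge1.1$ and that
\begin{equation}\label{Mbound}
M_1<1.23,\quad M_2<0.92,\qquad\text{where } M_j:=\iint c^3R_j^-\,d\alpha\,dc .
\end{equation}
For $0<a<\pi$, let $L(a)$ be the set $\{\psi>a\}$ if $a>\tau$, and the set $\{\psi<a\}$ if $a<\tau$. The inequality $\psi>a$ is equivalent to
$$\cos\alpha>\cosh c\cos\tau-S\sin\tau\cot a=\frac{e^c\sin(a-\tau)+e^{-c}\sin(a+\tau)}{2\sin a}.$$
Using $|\cos\alpha|\le1$ and solving a quadratic inequality, we find that $c<c_a$ on $L(a)$, where
$$e^{c_a}:=\frac{\sin a+\sin\tau}{|\sin(a-\tau)|}=\frac{\sin((a+\tau)/2)}{|\sin((a-\tau)/2)|}.$$
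Also, on $L(a)$ the variable $\alpha$ is confined to an arc of length $2d_a$, where
$$d_a:=\begin{cases}\pi-\tau,& a<\tau,\\ \arcsin(\sin\tau/\sin a),&\tau<a\le\pi/2,\\ \tau,& a>\tau,\ a\ge\pi/2.\end{cases}$$
(In the first case $v<0$. In the second, apply the arithmetic-geometric mean inequality.) As $c\le S$, a bound $R_j^-\le\mu/S^2$ on $L(a)$ shows that this set contributes at most $\mu d_ac_a^2$ to $M_j$. To find $\mu$ from \eqref{R12} we use
\begin{equation}\label{sines}
\sin t_1\sin t_2\sin t_3\le\sin^3\frac{t_1+t_2+t_3}3\qquad(0\le t_i\le\pi).
\end{equation}
We also note that $\sin\tau/\sin(\tau/3)=3-4\sin^2(\tau/3)\ge2$.

The function $R_1$ can be negative only on $L(\tau+\pi/4)$ and, if $\tau>\pi/4$, on $L(\tau-\pi/4)$. For both sets $e^{c_a}\le1/\sin(\pi/8)$, so $c_a^2<0.923$.

Suppose $\tau\le\pi/4$ and let $a=\tau+\pi/4$. Then $\sin\tau/\sin a\le1/\sqrt2$, so $d_a\le1.111\sin\tau/\sin a$. Furthermore, $\sin\tau\sin a=\sin^2(\pi/8)(e^{2c_a}-1)$. Taking $\mu=1/\sin^2\tau$ and using $\max_{u>0}u^2/(e^u-1)=0.6476\ldots$, we get
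$$M_1\le\frac{1.111}{\sin^2(\pi/8)}\cdot\frac{c_a^2}{e^{2c_a}-1}\le\frac{1.111\cdot0.162}{0.1464}<1.23 .$$

Suppose $\tau>\pi/4$. By \eqref{sines}, we may take $\mu=\cos^3(2\tau/3)/\sin^2\tau$ on the first set and $\mu=\sin^3(\tau/3)/\sin^2\tau\le1/8$ on the second. By concavity, $\sin^2\tau\ge2\tau/\pi$ in this range. Hence
$$M_1\le0.923\Big(\frac\pi2\cos^3\frac\pi6+\frac{3\pi}{32}\Big)<1.23 .$$

The function $R_2$ can be negative only on $L((\pi+\tau)/2)$ and on $L(\tau/2)$. For the first set, the inequality $(1+\cos\tau)(1+\sin\tau)\ge2$ gives
$$e^{c_a}=1+2\sin(\tau/2)\le1+\sin\tau\sqrt{1+\sin\tau}\le e^{\sin\tau}.$$
For the second, $e^{c_a}=1+2\cos(\tau/2)\le3$. Thus $c_a<1.1$ for both, and \eqref{sines} yields
$$M_2\le\frac{\tau}{\sin\tau}\sin^3\frac{\pi-\tau}3+\frac{(\pi-\tau)\log^23}{(3-4\sin^2(\tau/3))^3}.$$
Each factor here is monotone in $\tau$. Bounding the factors separately gives $M_2\le0.723+0.187$ for $\tau\le\pi/4$, and $M_2\le0.556+0.356$ for $\tau\ge\pi/4$. This proves the claim.

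\smallskip
{\em Step 2.} Let $\Lambda:=\sup\{E/c:0<c\le1.1\}$. We claim that
\begin{equation}\label{mean}
\int_{-\pi}^\pi E(e^{-s+i\alpha})\,d\alpha\ge\frac{\Lambda s^2}{1.08}\qquad(2\le s\le5).
\end{equation}
Since $E$ vanishes on the unit circle, in the annulus $0<c<s$ it is at most the Poisson integral of its values on the circle $c=s$. The kernel of this integral, with respect to $d\alpha$, is
$$\Pi(\alpha)=\frac1{2s}\sum_{j\in\Z}\frac{\sin t}{\cosh(\pi(\alpha+2\pi j)/s)+\cos t},\qquad t:=\frac{\pi c}s.$$
Its Fourier coefficients $\sinh(kc)/(2\pi\sinh(ks))$ are positive, so $\Pi\le\Pi(0)$. From $(1+\cos t)/(\cosh y+\cos t)\le4e^{-|y|}$ we obtain
$$\Pi(0)\le\frac c{s^2}\cdot\frac{\tan(\pi c/2s)}{2c/s}\cdot\Big(1+\frac8{e^{2\pi^2/s}-1}\Big).$$
Let $c\le1.1$. The last two factors are at most $1.065$ and $1.012$ when $2\le s\le3$, and at most $0.886$ and $1.158$ when $3\le s\le5$. So $\Pi\le1.08\,c/s^2$, and \eqref{mean} follows.

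\smallskip
{\em Step 3.} Let $c\ge2$. Then $|v|\le1+e^{-c}<S/2$, and $S+1+e^{-c}=1+\cosh c$. The function $(1-z)^{-2}$ maps each disk $|z|\le y<1/2$ onto a convex set symmetric about $\R$, so its real part on that disk is least at $z=-y$. Therefore
$$R_1\ge\frac1{(1+\cosh c)^2},\qquad R_2\ge\frac{S-|v|}{(S+|v|)^3}\ge\frac{2\tanh(c/2)-1}{(1+\cosh c)^2}.$$
Let $g_1(c)$ and $g_2(c)$ be these final lower bounds multiplied by $c^4$. Because $c^{r-2}$ is non-decreasing, Steps 1 and 2 give
\begin{equation}\label{balance}
1.1^{2-r}\iint c^rER_j\,d\alpha\,dc\ge\Lambda\Big(\frac1{1.08}\int_2^5g_j(c)\,dc-M_j\Big).
\end{equation}
The values of $g_j$, rounded down, are
$$\begin{array}{c|ccccccc}
c&2&2.5&3&3.5&4&4.5&5\\ \hline
g_1&.705&.767&.661&.485&.319&.193&.110\\
g_2&.369&.534&.535&.428&.296&.185&.107
\end{array}$$
Both $g_1=\frac14(c/\cosh(c/2))^4$ and $g_2$ are log-concave on $[2,5]$. The mean of either over an interval is thus at least the geometric mean of its values at the endpoints. It follows that $\int_2^5g_1>1.39$ and $\int_2^5g_2>1.09$. In view of \eqref{Mbound}, the right side of \eqref{balance} is nonnegative.
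\end{proof}

For $0<\theta<1$, let $h(\theta)$ be the largest integral of $K\,dm$ over an arc of measure $\theta$. It is positive, being the maximum of a nonconstant function with mean zero. The next lemma says that among $\ell$-arc sets of given measure, equal and equally spaced arcs minimize the maximum of the potential.

\begin{lemma}\label{arcs}
Assume \eqref{range}. If $F$ is an $\ell$-arc set with $m(F)=\theta$, then
$$\max_\T\,(K*1_F)\ge\ell^{-r}h(\theta).$$
\end{lemma}

\begin{proof}
Choose an arc $I=[a,b]$ of measure $\theta$ with $(K*1_I)(0)=h(\theta)$. The Poisson integral of $1_F$ is $P_F=\theta+2\re\Phi_F$, where
$$\Phi_F(z):=\sum_{k\ge1}\widehat{1_F}(k)z^k=\frac1{2\pi i}\sum_{j=1}^\ell\log\frac{1-e^{-ib_j}z}{1-e^{-ia_j}z}.$$
The function $T_F:=\exp(i\pi(\theta+2\Phi_F))$ is rational of degree $\ell$ and has argument $\pi P_F$. It thus maps $\D$ into the upper half-plane and the unit circle into $\R\cup\{\infty\}$. The corresponding function $T_I$ is a M\"obius map. Hence $B:=T_I^{-1}\circ T_F$ is a Blaschke product of degree $\ell$, with
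$$B(0)=0,\qquad\Phi_F=\Phi_I\circ B.$$

Let $\sigma$ be the Herglotz measure of $(1+B)/(1-B)$, that is, a Clark measure of $B$. It is a probability measure on the $\ell$ points where $B=1$, and $H_1\circ B=\sum_{k\ge1}\widehat\sigma(k)z^k$. With $\Phi:=e^{-i\beta\pi/2}\Phi_I$ we have
$$\int K*1_F\,d\sigma=2\re\langle\Phi\circ B,H_1\circ B\rangle,\qquad h(\theta)=2\re\langle\Phi,H_1\rangle .$$
It suffices to prove that
\begin{equation}\label{goal}
\int K*1_F\,d\sigma\ge\ell^{-r}h(\theta).
\end{equation}

\smallskip
{\em The case $r\ge2$.} For $0<|w|<1$, let $z_1,\ldots,z_\ell$ be the solutions of $B(z)=w$, counted with multiplicity. They are the zeros of the Blaschke product $(B-w)/(1-\overline wB)$, whose value at $0$ is $-w$. So $\sum_jc(z_j)=c(w)$, and by convexity the function
\begin{equation}\label{Ddef}
D(w):=\sum_{j=1}^\ell c(z_j)^{r+1}-\ell\Big(\frac{c(w)}\ell\Big)^{r+1}
\end{equation}
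satisfies $0\le D\le c^{r+1}$. It vanishes identically in the equally spaced case $B=z^\ell$. We substitute $w=B(z)$ in \eqref{area}, as is usual for composition operators \cite{S}, and obtain
\begin{equation}\label{defect}
\int K*1_F\,d\sigma-\ell^{-r}h(\theta)=2C_r\re\int_\D\Phi'\,\overline{H_1'}\,D\,dA .
\end{equation}
(Here $4\re(\Phi'\overline{H_1'})$ is the Laplacian of $\re(\Phi\overline{H_1})$.)

Put
$$E(w):=\frac{D(w)}{c(w)^r}=\sum_{j=1}^\ell\frac{c(z_j)^{r+1}}{c(w)^r}-\ell^{-r}c(w).$$
Away from the critical values of $B$, the $c(z_j)$ are locally positive harmonic functions of $w$. Since $x^{r+1}/y^r$ is jointly convex for $x,y>0$, the function $E$ is subharmonic there. Being continuous, it is subharmonic in all of $\D\setminus\{0\}$. Also $0\le E\le c$, so Lemma~\ref{sweep} applies to $E$.

It remains to express $\Phi$ through the functions $H_\xi$. As $K*1_I$ has a maximum at $0$, its derivative vanishes there, which means that
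$$0=\Gamma(r-1)\im\sum_{k\ge1}k^{1-r}\Phi_k=\int_0^\infty\im\Phi(e^{-c})\,c^{r-2}\,dc .$$
Hence $\Phi(\rho)$ is real for some $\rho\in(0,1)$. Now $\Phi$ is a constant multiple of $\int H_\xi\,d\xi$, taken along any path in $\overline\D$ from $e^{-ia}$ to $e^{-ib}$. The function $\log(1-\rho\xi)$ maps $\overline\D$ univalently onto a convex set. We may therefore choose the path $\xi(t)$, $0\le t\le1$, so that $\log(1-\rho\xi(t))$ is affine in $t$. Then
$$\Phi=\gamma\int_0^1(1-\rho\xi(t))H_{\xi(t)}\,dt$$
for a constant $\gamma$, and evaluation at $\rho$ shows that $\gamma=\Phi(\rho)/\rho$ is real. For $|\xi|\le1$,
$$\re\langle(1-\rho\xi)H_\xi,H_1\rangle=\frac1{\Gamma(r)}\int_0^\infty\re\frac{1-\rho\xi}{1-e^{-c}\xi}\;e^{-c}c^{r-1}\,dc>0,$$
because the numerator and denominator lie in the same quadrant of the open right half-plane. Since $h(\theta)>0$, it follows that $\gamma>0$. The right side of \eqref{defect} now equals
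$$2C_r\gamma\int_0^1\re\big((1-\rho\xi(t))J(\xi(t))\big)\,dt .$$
As $1-\rho\xi=(1-\rho)+\rho(1-\xi)$, this is nonnegative by Lemma~\ref{sweep}, and \eqref{goal} holds.

\smallskip
{\em The case $\beta=0$, $r>1$.} By Lemma~\ref{osc}(a), the even kernel $K$ decreases on $[0,\pi]$, so $I$ is centered at $0$. Write $\sigma=\sum_j\sigma_j\delta_{\omega_j}$ with $|\omega_j|=1$. We have
$$(K*1_F)(x)=\frac1{\Gamma(r)}\int_0^\infty\big(P_F(e^{-c+ix})-\theta\big)c^{r-1}\,dc,$$
and likewise for $I$. Thus \eqref{goal} will follow from
\begin{equation}\label{poisson}
\sum_j\sigma_jP_F(\rho\omega_j)\ge P_I(\rho^\ell)\qquad(0<\rho<1).
\end{equation}
Define the symmetric matrix $Q_{jk}:=(1-\rho^2)/|\omega_k-\rho\omega_j|^2$, and let
$$\nu_j:=\re\frac{1+B(\rho\omega_j)}{1-B(\rho\omega_j)}=\sum_kQ_{jk}\sigma_k,\qquad\nu:=\frac{1+\rho^\ell}{1-\rho^\ell}.$$
The map $(1+w)/(1-w)$ takes the complement of $I$ to a segment $(-i\eta,i\eta)$. Among the points of a vertical line in the right half-plane, the real one sees this segment under the largest angle. Since $P_F=P_I\circ B$, we get
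$$1-P_F(\rho\omega_j)\le\frac2\pi\arctan\frac\eta{\nu_j},\qquad1-P_I(\rho^\ell)=\frac2\pi\arctan\frac\eta\nu .$$
Set $y_j:=\sigma_j/\nu_j$ and $Y:=\sum y_j$. By concavity of the arctangent, \eqref{poisson} holds provided that $Y\le1/\nu$.

To see this we estimate a quadratic form from both sides. First, as in the comparison of spread and magnitude \cite{W},
$$\sum_{j,k}Q_{jk}y_jy_k\le\sum_{j,k}Q_{jk}\sigma_j\sigma_k\frac{\nu_j^{-2}+\nu_k^{-2}}2=Y.$$
Second, the form equals $2\|g\|^2-Y^2$, where $g(z):=\sum_jy_j/(1-\sqrt\rho\,\overline{\omega_j}z)$ and the norm is that of the Hardy space $H^2$. The function $g$ is orthogonal to the Blaschke product $B_0$ with zeros $\sqrt\rho\,\omega_j$. Hence
$$Y=g(0)=\big(g,\,1-\overline{B_0(0)}B_0\big)_{H^2}\le\|g\|\sqrt{1-\rho^\ell},$$
and the form is at least $\nu Y^2$. Thus $Y\le1/\nu$, as required.
\end{proof}

We can now prove Theorem~\ref{convexorder}. By merging coincident nodes and adding nodes of weight zero, we may assume that $x_1,\ldots,x_n$ are distinct. Both $U$ and $n^{-r}K$ are bounded and have mean zero, so it is enough to verify \eqref{co} for $\varphi(u)=(u-t)_+$, $t\in\R$. This is immediate unless $t$ lies strictly between the extreme values of $n^{-r}K$. For such $t$, Lemma~\ref{osc}(a) shows that $\{n^{-r}K>t\}$ is an arc, of measure $\theta\in(0,1)$ say. Let $F$ be the set given by Lemma~\ref{borsuk} for this $\theta$. The function $K*1_F$ takes its maximal value at every node and $\sum\lambda_k=1$. So, whatever the signs of the weights,
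$$\int_FU\,dm=\sum_{k=1}^n\lambda_k(K*1_F)(x_k)=\max_\T\,(K*1_F)\ge n^{-r}h(\theta),$$
by Lemma~\ref{arcs} and the inequality $\ell\le n$. Consequently,
$$\int(U-t)_+\,dm\ge\int_F(U-t)\,dm\ge n^{-r}h(\theta)-t\theta\ge\int(n^{-r}K-t)_+\,dm .$$
Theorem~\ref{convexorder} is proved, and with it Theorem~\ref{main}. \hfill$\Box$

\section{Proof of Theorem~\ref{equal}}\label{S3}

Let $n\ge2$ and $\delta:=2\pi/n$. Order the points as $x_1\le\cdots\le x_n\le x_1+2\pi$, and set $x_{k+n}:=x_k+2\pi$. Write $U(y):=\frac1n\sum_{k=1}^nV(x_k-y)$, and let $U^*$ be the same function for the points $k\delta$. The two functions have equal means. As above, it suffices to treat $\varphi(u)=(u-t)_+$ with $\min U^*<t<\max U^*$. Since $U^*$ has period $\delta$ and is convex on $[0,\delta]$,
$$\{U^*>t\}=(a,b)+\delta\Z,\qquad\text{where } a<0<b\ \text{ and }\ d:=b-a<\delta .$$

Following \cite{HKS}, we move each pair $x_k,x_{k+1}$ apart by an amount $\Delta_k\ge0$ in both directions, where $\Delta_{k+n}=\Delta_k$. The new points $\tilde x_k:=x_k+\Delta_{k-1}-\Delta_k$ have the gaps
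$$\tilde x_{k+1}-\tilde x_k=x_{k+1}-x_k-\Delta_{k-1}+2\Delta_k-\Delta_{k+1}.$$
The cyclic second difference maps onto the vectors with sum zero and annihilates constants, so some $\Delta\ge0$ makes every gap equal to $\delta$; this is \cite[Lemma 5]{HKS}. Among all $\Delta\ge0$ that make every gap at least $d$, take one with least sum. Then $\Delta_j=0$ whenever $\tilde x_{j+1}-\tilde x_j>d$, since otherwise $\Delta_j$ could be decreased. Let $\widetilde U$ be the potential of the new points, and let $F$ be the union of the non-overlapping arcs $[\tilde x_k+a,\tilde x_k+b]$.

A point $y\notin F$ lies in a gap longer than $d$. For the index $j$ of that gap, $\Delta_j=0$ and $x_j\le\tilde x_j<y<\tilde x_{j+1}\le x_{j+1}$. The non-decreasing sequences $x_k-y$ and $\tilde x_k-y$, $j<k\le j+n$, therefore lie in $(0,2\pi)$, and
$$\sum_{k=j+1}^i(\tilde x_k-x_k)=-\Delta_i\le0\qquad(j<i\le j+n),$$
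with equality for $i=j+n$. Karamata's inequality gives $U(y)\le\widetilde U(y)$. As $U$ and $\widetilde U$ have equal means, we conclude that
$$\int_FU\,dy\ge\int_F\widetilde U\,dy=\sum_{i=0}^{n-1}\frac1n\sum_{k=1}^nG(\tilde x_{k+i}-\tilde x_k),\qquad G(x):=\int_a^bV(x-u)\,du .$$
The function $G$ is convex on $[d,2\pi-d]$. For $1\le i<n$, the differences $\tilde x_{k+i}-\tilde x_k$ lie in this interval and have average $i\delta$. By Jensen's inequality, the double sum is at least $\sum_{i=0}^{n-1}G(i\delta)$, which is the integral of $U^*$ over $\{U^*>t\}$. That set has the same length $nd$ as $F$, so
$$\int(U-t)_+\,dm\ge\int_F(U-t)\,dm\ge\int(U^*-t)_+\,dm,$$
and Theorem~\ref{equal} follows. \hfill$\Box$

\end{document}
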